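\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Hy}{\mathsf{H}}
\newcommand{\El}{\mathsf{E}}
\newcommand{\Pa}{\mathsf{P}}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Integral point sets of maximum cardinality]{Integral point sets of maximum cardinality in affine spaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $Q$ be a non-degenerate quadratic form on $\F_q^n$, $q$ odd. A point set is integral if $Q(x-y)$ is a square for all of its points $x,y$.
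  Iosevich, Shparlinski and Xiong found the maximum cardinality of such a set for two of the four types of forms. For the other two types they gave bounds, which in odd dimension differ by a factor of about $2$.

  We determine the maximum in every odd dimension for every odd $q$, and in every even dimension for $q\ge 9$.
  In both open cases it equals $q^{\lfloor n/2\rfloor}$ for $q\ge 9$, while the fields of order $3$, $5$ and $7$ admit larger sets.
  For two of the types and $q\ge 9$ we also show that all sets of maximum cardinality are affine subspaces, which extends Blokhuis' theorem on cliques in Paley graphs to higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

How many points can have pairwise integral distances? In the Euclidean plane, Anning and Erd\H{o}s \cite{AE} showed that every finite number is possible for non-collinear points, but that infinitely many such points lie on a line. Dimiev \cite{Dimiev} proposed to study the question over finite fields, where a distance counts as integral if its formal square is a square of the field.

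In the plane $\F_q^2$, $q$ odd, the answer is $q$, see \cite{Kurz}. Kiermaier and Kurz \cite{KK} investigated the planar sets which are maximal with respect to inclusion. Their approach is to view an integral point set as a set with prescribed directions, among which the \emph{vanishing} directions, those of length zero, play a special role. If there are no vanishing directions, integral point sets are cliques in a Paley graph, and by a theorem of Blokhuis \cite{Blokhuis} the largest ones are lines.

In higher dimensions the maximum cardinality has been known only in part. Kurz and Meyer \cite{KM} studied it for the sum of $n$ squares, giving bounds and computer results for small parameters. Iosevich, Shparlinski and Xiong \cite{ISX} treated all non-degenerate quadratic forms by exponential sums. In each dimension there are two such forms up to isometry, and they found the maximum for one of them. For the other one their bounds leave a gap in every dimension $n\ge 3$, see Theorem~\ref{thm:ISX}. For example, for $x^2+y^2+z^2$ and $q\equiv 3\pmod 4$ they place the maximum between $q$ and about $2q$. The distribution of square distances was studied further in \cite{KPP}, but we know of no improvement of these bounds.

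In this article we close the gap in odd dimension for all odd $q$ (Theorem~\ref{thm:odd}) and in even dimension for all $q\ge 9$ (Theorem~\ref{thm:even}). The values are collected in Table~\ref{table:values}. Theorem~\ref{thm:classification} is an analogue of Blokhuis' theorem in every dimension.

We follow the point of view of \cite{KK} and concentrate on the vanishing directions. In dimension $3$, a set of more than $q$ points has to determine all of them, and this forces it onto a sphere. Higher dimensions are reduced to this case by projecting along all vanishing directions and averaging.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{center}
\begin{tabular}{c|c|l|c|c}
space & dimension & form & $q\ge 9$ & $q\in\{3,5,7\}$\\
\hline
$\Hy_m$ & $2m$ & $h_m$ & $q^m$ & $q^m$\\
$\Pa_m^+$ & $2m+1$ & $h_m+z^2$ & $q^{m+1}$ & $q^{m+1}$\\
\hline
$\Pa_m^-$ & $2m+1$ & $h_m+\delta z^2$ & $q^m$ & $q^m+q^{m-1}$\\
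$\El_m$ & $2m$ & $h_{m-1}+z_1^2-\delta z_2^2$ & $q^m$ & between $q^m$ and $q^m+q^{m-1}$
\end{tabular}
\end{center}
\caption{The maximum cardinality of an integral point set for $m\ge1$. Here $h_m=x_1y_1+\dots+x_my_m$ and $\delta$ is a non-square. The first two rows are due to \cite{ISX}.}
\label{table:values}
\end{table}

\section{Definitions and basic properties}

Throughout, $q$ is an odd prime power, $\delta$ is a fixed non-square of $\F_q$, and $\chi$ is the quadratic character, with $\chi(0)=0$. Zero counts as a square. We write $[k]=\frac{q^k-1}{q-1}$.

A \emph{space} is a finite-dimensional $\F_q$-vector space $V$ with a non-degenerate quadratic form $Q(x)=\langle x,x\rangle$, where $\langle\cdot,\cdot\rangle$ is symmetric and bilinear. Every space is isometric to exactly one of the spaces $\Hy_m$, $\Pa_m^+$, $\Pa_m^-$ ($m\ge0$) and $\El_m$ ($m\ge 1$) defined in Table~\ref{table:values}. We use Witt's theorem and the following standard facts without further mention: a non-degenerate binary form represents every element of $\F_q^*$, and a quadratic form in at least three variables has a non-trivial zero.

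\begin{definition}
A set $\Ps\subseteq V$ is \emph{integral} if $Q(x-y)$ is a square for all $x,y\in\Ps$. The maximum cardinality of an integral point set in $V$ is denoted by $I(V)$. A line containing at least two points of $\Ps$ is a \emph{secant} of $\Ps$.
\end{definition}

\begin{definition}
A \emph{direction} is a subspace $\F_qv$ with $v\ne0$. It is \emph{vanishing} if $Q(v)=0$, and it is a \emph{square direction} if $\chi(Q(v))=1$. A line is called vanishing if its direction is. The numbers of vanishing and of square directions of $V$ are denoted by $\nu(V)$ and $\sigma(V)$.
\end{definition}

Translations, isometries and multiplications by non-zero scalars preserve integrality. The isometry group is transitive on the vanishing directions and on the square directions. Counting the solutions of $Q=0$ and of $Q=1$, see \cite[Theorems~6.26 and~6.27]{LN}, gives:

\begin{lemma}
\label{lemma:numbers}
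We have
\begin{align*}
\nu(\Pa_m^\pm)&=(q^m+1)[m], & \sigma(\Pa_m^-)&=\tfrac12q^m(q^m-1),\\
\nu(\El_m)&=(q^m+1)[m-1], & \sigma(\El_m)&=\tfrac12q^{m-1}(q^m+1).
\end{align*}
\end{lemma}

\begin{lemma}
\label{lemma:trivial}
Let $V$ be a space.
\begin{enumerate}[(a)]
\item $I(\Hy_k\perp V)\ge q^kI(V)$.
\item If $W$ is a non-degenerate linear hyperplane of $V$, then $I(V)\le qI(W)$. An integral point set of cardinality $qI(W)$ has exactly $I(W)$ points in each coset of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form of $\Hy_k$ is zero on a $k$-dimensional subspace $U$. If $\Ps\subseteq V$ is integral, so is $U+\Ps$. This shows (a). For (b), each of the $q$ cosets of $W$ contains at most $I(W)$ points of an integral point set.
\end{proof}

\section{Projections along vanishing directions}

Let $\xi$ be a vanishing direction of $V$. Then $Q$ induces a non-degenerate form on $V'=\xi^\perp/\xi$, and $V'$ has the same type as $V$, with $m$ replaced by $m-1$. We call the cosets $T$ of $\xi^\perp$ \emph{tangent hyperplanes}. Note that $T$ determines $\xi$. After choosing an origin in $T$, we obtain a projection $\pi_T:T\to V'$ which preserves the values $Q(x-y)$. Its fibres are the lines of direction $\xi$ in $T$.

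Thus $\pi_T$ maps integral point sets to integral point sets. Since it may identify points, we keep track of multiplicities, much as in the treatment of cliques by Motzkin and Straus \cite{MS}.

\begin{definition}
An \emph{integral multiset} is a map $w:V\to\Z_{\ge0}$ whose support is integral. We put $\abs{w}=\sum_xw(x)$ and, summing over ordered pairs,
\[
D(w)=\sum_xw(x)^2,\qquad
Z(w)=\sum_{\substack{x\ne y\\Q(x-y)=0}}w(x)w(y),\qquad
S(w)=\sum_{Q(x-y)\ne0}w(x)w(y).
\]
For a tangent hyperplane $T$, the integral multiset $w_T$ on $V'$ is given by $w_T(y)=\sum_{x\in\pi_T^{-1}(y)}w(x)$.
\end{definition}

Clearly $D(w)+Z(w)+S(w)=\abs{w}^2$.

\begin{lemma}
\label{lemma:average}
Let $m\ge2$, let $V$ be $\Pa_m^-$ or $\El_m$, and let $w$ be an integral multiset in $V$. Summing over all tangent hyperplanes, we have
\[
\sum_TD(w_T)=c_0D(w)+Z(w),\qquad \sum_TZ(w_T)=c_1Z(w),\qquad \sum_TS(w_T)=c_2S(w),
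\]
with the following coefficients.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
V&c_0&c_1&c_2\\
\hline
\Pa_m^-&(q^m+1)[m]&q(q^{m-1}+1)[m-1]&(q^m+1)[m-1]\\
\El_m&(q^m+1)[m-1]&q(q^{m-1}+1)[m-2]&(q^{m-1}+1)[m-1]
\end{array}
\]
\end{lemma}

\begin{proof}
Let $x,y$ be in the support of $w$ and $v=x-y$. The two points lie in a common coset $T$ of $\xi^\perp$ if and only if $\xi\subseteq v^\perp$. In that case $w(x)w(y)$ contributes to $D(w_T)$ if $v\in\xi$, to $Z(w_T)$ if $v\notin\xi$ and $Q(v)=0$, and to $S(w_T)$ if $Q(v)\neq0$.

For $v=0$ all $c_0=\nu(V)$ vanishing directions $\xi$ contribute. If $v\ne0$ and $Q(v)=0$, then $v^\perp$ contains $\F_qv$ and $q\,\nu(v^\perp/\F_qv)=c_1$ further vanishing directions. If $Q(v)\ne0$, then $Q(v)$ is a square and there are $\nu(v^\perp)$ contributions. For $V=\El_m$ the space $v^\perp$ is one of $\Pa_{m-1}^\pm$. For $V=\Pa_m^-$ it is $\El_m$, because $v^\perp\cong\Hy_m$ would imply $V\cong\Pa_m^+$. In both cases $\nu(v^\perp)=c_2$.
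\end{proof}

\begin{lemma}
\label{lemma:lift}
Let $\alpha$ be a real number. If the inequality
\begin{equation}
\label{eq:alpha}
Z(w)+\alpha S(w)\le(q^m-1)D(w)
\end{equation}
holds for all integral multisets $w$ in $\Pa_m^-$ when $m=1$, then it does so for every $m\ge1$.
\end{lemma}

\begin{proof}
Let $m\ge2$. By induction the inequality for $m-1$ holds for every $w_T$. Summation over $T$ gives
\[
\bigl(c_1-(q^{m-1}-1)\bigr)Z(w)+\alpha c_2S(w)\le(q^{m-1}-1)c_0D(w).
\]
Now $c_1-(q^{m-1}-1)=c_2$ and $(q^{m-1}-1)c_0=(q^m-1)c_2$, and we can divide by $c_2>0$.
\end{proof}

\begin{lemma}
\label{lemma:defect}
Let $w$ be an integral multiset in $V$ and $I=I(V)$. Then
\[
e(w):=I\cdot D(w)-\abs{w}^2\ge0.
\]
If $e(w)=0$, then $w$ is zero or $w$ is constant on a support of exactly $I$ points. If $I$ does not divide $\abs{w}$, then $e(w)\ge I-1$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_I$ be the values of $w$ on its support, padded with zeros. Then $e(w)=\sum_{i<j}(a_i-a_j)^2$. If the integers $a_i$ are not all equal, at least $I-1$ of these terms are positive.
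\end{proof}

\section{Integral point sets in dimension $3$}

\subsection{An upper bound}

We realize $\Pa_1^-$ as the space of binary quadratic forms $f=f_0X^2+f_1XY+f_2Y^2$, with
\[
Q(f)=\delta\Delta(f),\qquad \Delta(f)=f_1^2-4f_0f_2.
\]
So a set $\Ps$ of forms is integral if and only if $\Delta(f-g)$ is zero or a non-square for all $f,g\in\Ps$.

Let $\LL=\{(x,1)\mid x\in\F_q\}\cup\{(1,0)\}$ represent the projective line. We put $d(s,t)=s_1t_2-s_2t_1$, and we let $\ell_t=t_2X-t_1Y$ be the linear form vanishing at $t\in\LL$. The vanishing directions are the $q+1$ subspaces $\F_q\ell_t^2$. A non-zero form with two distinct zeros in $\LL$ has a non-zero square as its discriminant. Hence for $f,g$ in an integral point set and $t\in\LL$,
\begin{equation}
\label{eq:collision}
f(t)=g(t)\iff f-g\in\F_q\ell_t^2.
\end{equation}

\begin{lemma}
\label{lemma:cross}
A point of an integral point set in $\Pa_1^-$ lies on at most two vanishing secants.
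\end{lemma}

\begin{proof}
Assume that the set contains $f$ and $f+\lambda_i\ell_{t_i}^2$ for $i=1,2,3$, with $\lambda_i\ne0$ and distinct $t_i$. We have
\[
\Delta(\lambda_i\ell_{t_i}^2-\lambda_j\ell_{t_j}^2)=4\lambda_i\lambda_jd(t_i,t_j)^2.
\]
So $\lambda_1\lambda_2$, $\lambda_1\lambda_3$ and $\lambda_2\lambda_3$ are non-squares. But their product is a square.
\end{proof}

\begin{theorem}
\label{thm:dim3}
Let $\Ps\subseteq\Pa_1^-$ be an integral point set with $\abs{\Ps}>q$.
\begin{enumerate}[(a)]
\item We have $\abs{\Ps}=q+1$, and for each $f\in\Ps$ there are exactly two $g\in\Ps\setminus\{f\}$ with $Q(f-g)=0$.
\item We have $q\in\{3,5,7\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\abs{\Ps}=q+k$ with $k\ge1$. For $t\in\LL$ the map $f\mapsto f(t)$ takes at most $q$ values on $\Ps$. So at least $k+1$ points share their value with another point, and by (\ref{eq:collision}) they lie on secants of direction $\F_q\ell_t^2$. Lemma~\ref{lemma:cross} yields
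\[
(k+1)(q+1)\le2(q+k),
\]
that is, $(k-1)(q-1)\le0$. Therefore $k=1$ and equality holds throughout. For each $t$ there is exactly one pair $\{f,g\}\subseteq\Ps$ of distinct forms with $f(t)=g(t)$, and each $f\in\Ps$ belongs to this pair for exactly two values of $t$. This proves (a). The proof of (b) has three steps.

\emph{Step 1: $\Ps$ lies on a sphere.}
Since $\abs{\Ps}=1$ in $\F_q$, we can translate $\Ps$ so that $\sum_{f\in\Ps}f=0$. For fixed $t$, the values $f(t)$ run through $\F_q$, with one value repeated. The elements of $\F_q$ sum to zero, so the repeated value is $0$. Hence every $t\in\LL$ is a zero of exactly two forms of $\Ps$, and every form of $\Ps$ has exactly two zeros in $\LL$. In particular these forms are non-zero and have simple zeros, and
\[
\prod_{f\in\Ps}f(X,1)=C\,(X^q-X)^2\qquad\text{with }C\in\F_q^*.
\]
Let $f\in\Ps$. It has a zero $t=(x,1)$. Let $g$ be the other form of $\Ps$ vanishing at $t$. By (\ref{eq:collision}) the polynomials $f(X,1)$ and $g(X,1)$ have the same derivative $\mu$ at $x$, and $\mu^2=(2f_0x+f_1)^2=\Delta(f)$. The values of the remaining forms at $t$ are the elements of $\F_q^*$, whose product is $-1$. Comparing the coefficients of $(X-x)^2$ we get $-\mu^2=C$.

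So all forms of $\Ps$ have the same discriminant $-C$, which is a non-zero square. After multiplying $\Ps$ by a scalar, we have $\Delta(f)=1$ for all $f\in\Ps$.

\emph{Step 2: a partition of $\LL$.}
Every form of discriminant $1$ equals $f_{ab}=\ell_a\ell_b/d(a,b)$ for a unique ordered pair $(a,b)$ of distinct points of $\LL$. Expanding the discriminant gives
\begin{equation}
\label{eq:sphere}
\Delta(f_{ab}-f_{st})=\frac{4\,d(a,s)\,d(b,t)}{d(a,b)\,d(s,t)}.
\end{equation}
In particular $\Delta(f_{tb}-f_{st})\ne0$. Thus the two forms of $\Ps$ which vanish at $t$ have $t$ both as the first index or both as the second index. Accordingly $\LL$ is the disjoint union of the set $A$ of first indices and the set $B$ of second indices. We call $a\in A$ and $b\in B$ \emph{partners} if $f_{ab}\in\Ps$. Every point of $\LL$ has exactly two partners, and $\abs{A}=\abs{B}=\frac{q+1}{2}$.

\emph{Step 3: character sums.}
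For distinct $b,b'\in\LL$, the map $t\mapsto d(b,t)/d(b',t)$ is a bijection from $\LL\setminus\{b,b'\}$ to $\F_q^*$. Hence
\begin{equation}
\label{eq:charsum}
\sum_{t\in\LL}\chi\bigl(d(b,t)\,d(b',t)\bigr)=0.
\end{equation}
For $a\in A$ with partners $b,b'$ we define
\[
\varphi_a(t)=\chi\bigl(d(a,b)\,d(a,b')\,d(b,t)\,d(b',t)\bigr).
\]
Then $\varphi_a(b)=\varphi_a(b')=0$ and $\varphi_a(a)=1$. Let $t\in B\setminus\{b,b'\}$ and let $s$ be a partner of $t$, so that $s\ne a$. By (\ref{eq:sphere}) both $\Delta(f_{ab}-f_{st})$ and $\Delta(f_{ab'}-f_{st})$ are non-zero, so both are non-squares. Their product is a square, which means $\varphi_a(t)=1$. We have found $\frac{q-1}{2}$ points with $\varphi_a=1$, so (\ref{eq:charsum}) forces $\varphi_a=-1$ on the remaining $\frac{q-1}{2}$ points, which form $A\setminus\{a\}$.

Now let $a_1,a_2$ be the two partners of some $b\in B$, and let $b_i\neq b$ be the other partner of $a_i$. The function $\psi=\varphi_{a_1}\varphi_{a_2}$ is $0$ at $b,b_1,b_2$, it is $-1$ at $a_1,a_2$, and it is $1$ at all other points.

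If $b_1=b_2$, then $\psi$ is constant on $\LL\setminus\{b,b_1\}$ by its definition. So $\LL=\{b,b_1,a_1,a_2\}$ and $q=3$.

If $b_1\ne b_2$, then $\sum_t\psi(t)=(q-4)-2=q-6$. On the other hand, for $t\ne b$ we have $\psi(t)=\pm\chi(d(b_1,t)\,d(b_2,t))$ with a fixed sign. So $\sum_t\psi(t)=\pm1$ by (\ref{eq:charsum}), and $q\in\{5,7\}$.
\end{proof}

The use of the product of all elements of $\F_q^*$ in Step~1 is modelled on Segre's lemma of tangents \cite{Segre}.

\subsection{A construction based on two circles}

The three exceptions do occur. The examples consist of two copies of the squared unit circle from \cite{KK}, placed in parallel planes.

\begin{theorem}
\label{thm:circles}
For $q\in\{3,5,7\}$ we have $I(\Pa_1^-)=q+1$.
\end{theorem}

\begin{proof}
Let $\tau=0$ for $q=3$ and $\tau=4$ for $q\in\{5,7\}$. Then $X^2-\tau X+1$ is irreducible over $\F_q$. Let $\eta\in\F_{q^2}$ be a root. Its order is $4$, $3$ and $8$ for $q=3$, $5$ and $7$, respectively. With $N(z)=z^{q+1}$ we define a quadratic form on $\F_{q^2}\times\F_q$ by
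\[
Q(z,h)=h^2-\frac{N(z)}{N(1-\eta)}.
\]
The vector $(0,1)$ has $Q=1$ and its orthogonal complement is $\El_1$, so this space is $\Pa_1^-$.

For $i\in\Z/(q+1)\Z$ let $P_i=(\eta^i,0)$ if $i$ is even and $P_i=(\eta^i,1)$ if $i$ is odd. These are $q+1$ distinct points. From $N(1+\eta)=2+\tau$, $N(1+\eta+\eta^2)=(1+\tau)^2$ and $N(1+\eta^2)=\tau^2$ we see that $Q(P_{i+k}-P_i)$ equals
\[
0,\qquad-(2+\tau),\qquad-\tau(2+\tau),\qquad-\tau^2(2+\tau)
\]
for $k=1,2,3,4$. Only $k\le\frac{q+1}{2}$ has to be checked. The values are $0,1$ for $q=3$, they are $0,4,1$ for $q=5$, and they are $0,1,4,2$ for $q=7$. All of them are squares. The upper bound is Theorem~\ref{thm:dim3}.
\end{proof}

\begin{remark}
As we recall them, the computer results of \cite{KM} for $x^2+y^2+z^2$ and $q\equiv3\pmod4$ are $4$, $8$ and $28$ for $q=3$, $7$ and $27$, and $q$ in the other tested cases. This agrees with our theorems except for $q=27$, where Theorem~\ref{thm:dim3} gives $27$. We recall the example for $q=27$ as containing the points $(1,0,0)$ and $(1,1+\vartheta+\vartheta^2,\vartheta)$, where $\vartheta^3+\vartheta^2+\vartheta+2=0$. Their squared distance is $-\vartheta^{-1}$, which is a non-square because $\vartheta$ has norm $1$ over $\F_3$. None of our proofs depends on this remark.
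\end{remark}

\section{Integral point sets of maximum cardinality}

\subsection{Known results}

\begin{theorem}[Iosevich, Shparlinski and Xiong, 2010 \cite{ISX}]
\label{thm:ISX}
Let $m\ge1$. Then $I(\Hy_m)=q^m$, $I(\Pa_m^+)=q^{m+1}$,
\[
q^m\le I(\Pa_m^-)\le\frac{2q^{m+1}}{q-1+(q+1)q^{-m}}
\quad\text{and}\quad
q^m\le I(\El_m)\le q^m+\frac{2(q^m-q)}{q-1+2q^{1-m}}.
\]
\end{theorem}

The plane $\El_1$ is $\F_{q^2}$ with the norm form, and the norm of $z$ is a square in $\F_q$ if and only if $z$ is a square in $\F_{q^2}$. So the classification of the maximum cliques in Paley graphs of square order takes the following form.

\begin{theorem}[Blokhuis, 1984 \cite{Blokhuis}]
\label{thm:blokhuis}
Every integral point set of cardinality $q$ in $\El_1$ is a line.
\end{theorem}

\subsection{Odd dimension}

\begin{theorem}
\label{thm:odd}
For every $m\ge1$,
\[
I(\Pa_m^-)=\begin{cases}q^m&\text{if }q\ge9,\\q^m+q^{m-1}&\text{if }q\in\{3,5,7\}.\end{cases}
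\]
\end{theorem}

\begin{proof}
The lower bounds follow from Lemma~\ref{lemma:trivial}(a), applied to $\Pa_0^-$ and to the examples of Theorem~\ref{thm:circles}.

Let $\alpha=1$ for $q\ge9$ and $\alpha=\frac{q-3}{q-2}$ for $q\le7$. We first verify (\ref{eq:alpha}) for an integral multiset $w$ in $\Pa_1^-$. For a point $x$ of the support, let $z_x$ and $s_x$ be the numbers of other points $y$ of the support with $Q(x-y)=0$ and with $Q(x-y)\ne0$. Since $2w(x)w(y)\le w(x)^2+w(y)^2$, we have
\[
Z(w)+\alpha S(w)\le\sum_x(z_x+\alpha s_x)\,w(x)^2.
\]
If the support has at most $q$ points, then $z_x+\alpha s_x\le q-1$ because $0\le\alpha\le1$. Otherwise Theorem~\ref{thm:dim3} gives $q\le7$, $z_x=2$ and $s_x=q-2$, so $z_x+\alpha s_x=q-1$. Thus (\ref{eq:alpha}) holds for $m=1$, and by Lemma~\ref{lemma:lift} it holds for all $m$.

For $q\ge9$ it says $\abs{w}^2\le q^mD(w)$. Applied to the characteristic function of an integral point set $\Ps$, this is $\abs{\Ps}\le q^m$.

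For $q\le7$ we use induction on $m$, starting with Theorem~\ref{thm:circles}. Let $m\ge2$ and $I=I(\Pa_{m-1}^-)=q^{m-1}+q^{m-2}$. Assume that $\Pa_m^-$ contains an integral point set of cardinality $M=qI+1$, and let $w$ be its characteristic function. We write $Z(w)=zM$. Then $D(w)=M$ and $S(w)=(qI-z)M$, and (\ref{eq:alpha}) becomes
\begin{equation}
\label{eq:z}
z\le(q-2)(q^m-1)-(q-3)qI=3q^{m-1}-q+2.
\end{equation}

As $I$ does not divide $M$, each of the $c_0$ parallel classes of tangent hyperplanes contains some $T$ such that $I$ does not divide $\abs{w_T}$. So $\sum_Te(w_T)\ge(I-1)c_0$ by Lemma~\ref{lemma:defect}. On the other hand, Lemma~\ref{lemma:average} and $c_1=c_2+q^{m-1}-1$ give
\begin{align*}
\frac1M\sum_Te(w_T)&=(I-1)(c_0+z)-c_1z-c_2(qI-z)\\
&=(I-q^{m-1})z+(q^m+1)\bigl((I-1)[m]-qI[m-1]\bigr)\\
&=q^{m-2}z-(q^m+1)[m-2],
\end{align*}
where we used $[m]=q[m-1]+1$ and $[m]-I=[m-2]$. Consequently
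\begin{equation}
\label{eq:final}
(I-1)(q^m+1)[m]\le(qI+1)\bigl(q^{m-2}z-(q^m+1)[m-2]\bigr).
\end{equation}

For $m=2$, (\ref{eq:z}) and (\ref{eq:final}) imply $q(q^2+1)\le2(q^2+q+1)$, which is false for $q\ge3$. For $m\ge3$, the last factor in (\ref{eq:final}) is less than $3q^{2m-3}-q^{2m-3}$, and the left hand side exceeds $(I-1)(q+1)q^{2m-2}$. Hence
\[
4q(I-1)\le q(q+1)(I-1)<2(qI+1),
\]
which is false since $I\ge4$.
\end{proof}

\subsection{Even dimension}

\begin{theorem}
\label{thm:even}
Let $m\ge1$. For $q\ge9$ we have $I(\El_m)=q^m$. For $q\in\{3,5,7\}$ we have $q^m\le I(\El_m)\le q^m+q^{m-1}$.
\end{theorem}

\begin{proof}
We have $\El_m=\Hy_{m-1}\perp\El_1$. The plane $\El_1$ contains a line in a square direction, so the lower bound follows from Lemma~\ref{lemma:trivial}(a). It also contains a vector with $Q=\delta$, so $\El_m$ has a hyperplane isometric to $\Pa_{m-1}^-$. The upper bounds follow from Lemma~\ref{lemma:trivial}(b), Theorem~\ref{thm:odd} and $I(\Pa_0^-)=1$.
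\end{proof}

\begin{remark}
\label{remark:eleven}
Some restriction on $q$ is necessary. Let $v_1,\dots,v_4$ be a basis of $\F_3^4$ with $\langle v_i,v_i\rangle=1$ and $\langle v_i,v_j\rangle=-1$ for $i\ne j$. The Gram determinant is $-1$, so this space is $\El_2$. The same relations hold for $v_5=-(v_1+\dots+v_4)$. It follows that $\{0,\pm v_1,\dots,\pm v_5\}$ is an integral point set with $11>3^2$ points.
\end{remark}

The sum of $n$ squares defines a space $\Pa_m^-$ or $\El_m$ precisely if $q\equiv3\pmod4$ and $n\equiv3$ or $2\pmod4$, respectively. So in the setting of \cite{KM} we obtain:

\begin{corollary}
Let $q\ge9$ and $Q=x_1^2+\dots+x_n^2$. The maximum cardinality of an integral point set in $\F_q^n$ is $q^{(n-1)/2}$ if $q\equiv n\equiv3\pmod4$, and it is $q^{\lceil n/2\rceil}$ otherwise.
\end{corollary}

\subsection{Classification}

If $Q$ takes only square values on a linear subspace, then it has rank at most $1$ there and is the square of a linear form. We are going to show that in $\El_m$ and $\Pa_m^+$ the cosets of such subspaces are the only integral point sets of maximum cardinality. First we analyze the case of equality in Theorem~\ref{thm:even}.

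\begin{lemma}
\label{lemma:equality}
Let $q\ge9$, $m\ge2$, and let $w$ be the characteristic function of an integral point set $\Ps\subseteq\El_m$ of cardinality $q^m$. Then
\[
Z(w)=q^m(q^{m-1}-1),\qquad S(w)=q^m(q^m-q^{m-1}).
\]
For every tangent hyperplane $T$ meeting $\Ps$, the multiset $w_T$ is constant on a support of exactly $q^{m-1}$ points.
\end{lemma}

\begin{proof}
Put $u=q^{m-1}$ and let $W\cong\Pa_{m-1}^-$ be a linear hyperplane of $\El_m$. For every isometry $g$, each coset of $gW$ contains exactly $u$ points of $\Ps$ by Lemma~\ref{lemma:trivial}(b). So $q^m(u-1)$ ordered pairs of distinct points of $\Ps$ have their difference in $gW$.

By transitivity and Lemma~\ref{lemma:numbers}, the proportion of isometries $g$ for which $gW$ contains a given direction is $\nu(W)/\nu(\El_m)=\frac{u+1}{qu+1}$ for a vanishing direction, and $\sigma(W)/\sigma(\El_m)=\frac{u-1}{qu+1}$ for a square direction. Averaging over $g$ yields
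\[
(u+1)Z(w)+(u-1)S(w)=(qu+1)\,q^m(u-1).
\]
Together with $Z(w)+S(w)=q^m(qu-1)$ this gives the stated values.

Now $I(\El_{m-1})=u$, $q[m-2]=[m-1]-1$ and $(q-1)[m-1]=u-1$. So by Lemma~\ref{lemma:average},
\begin{align*}
q^{-m}\sum_Te(w_T)&=(u-1)(c_0+u-1)-c_1(u-1)-c_2(q-1)u\\
&=(u-1)\bigl((qu+1)[m-1]+u-1-(u+1)([m-1]-1)-(u+1)u\bigr)\\
&=(u-1)\bigl((q-1)u[m-1]+u-u^2\bigr)=0.
\end{align*}
The last assertion follows from Lemma~\ref{lemma:defect}.
\end{proof}

\begin{lemma}
\label{lemma:secants}
Let $q\ge9$ and let $\Ps\subseteq\El_2$ be an integral point set of cardinality $q^2$. A point outside $\Ps$ lies on at most one non-vanishing secant.
\end{lemma}

\begin{proof}
We may assume that the point is $0$. First we show that at most $q+1$ vanishing directions meet $\Ps$. Let $x_0,\dots,x_k\in\Ps$ span distinct vanishing directions. Since $Q$ is not zero on any $2$-dimensional subspace of $\El_2$, the values $Q(x_i-x_j)=-2\langle x_i,x_j\rangle$ with $i\ne j$ are non-zero squares. For $i\ge1$ put $y_i=x_i/Q(x_i-x_0)$. These points lie in the tangent hyperplane $\langle y,x_0\rangle=-\frac12$, and
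\[
Q(y_i-y_j)=\frac{Q(x_i-x_j)}{Q(x_i-x_0)\,Q(x_j-x_0)}
\]
is a non-zero square for $i\neq j$. So they project to an integral set of $k$ points in $\El_1$, and $k\le q$.

Now let $\F_qv$ be a non-vanishing secant, and let $\xi$ be one of the $q+1$ vanishing directions in $v^\perp$. The tangent hyperplane $T=\xi^\perp$ contains $\F_qv$. By Lemma~\ref{lemma:equality} and Theorem~\ref{thm:blokhuis}, $\pi_T(\Ps\cap T)$ is a line. It contains two points of the line $\pi_T(\F_qv)$, hence also $\pi_T(0)$. This means that $\xi$ meets $\Ps$.

So the vanishing directions which meet $\Ps$ are exactly those in $v^\perp$. They span $v^\perp$ and therefore determine $\F_qv$.
\end{proof}

\begin{theorem}
\label{thm:classification}
Let $q\ge9$ and $m\ge1$. In $\El_m$ and in $\Pa_m^+$, every integral point set of maximum cardinality is an affine subspace. It is unique up to translations and isometries.
\end{theorem}

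\begin{proof}
Let $\Ps$ be such a set. If $\Ps$ is a coset of a subspace $U$, then $Q|_U$ is the square of a linear form. This linear form is non-zero, since $\dim U$ exceeds the Witt index. So uniqueness follows from Witt's theorem, and it remains to show that $\Ps$ is an affine subspace. For $\El_m$ we use induction, the case $m=1$ being Theorem~\ref{thm:blokhuis}.
\begin{enumerate}
\item Let $\Ps\subseteq\El_2$. By Lemma~\ref{lemma:equality} there is a secant in some vanishing direction $\xi$. Let $T$ be the coset of $\xi^\perp$ containing it. By the same lemma and Theorem~\ref{thm:blokhuis}, $\Ps\cap T$ lies in a plane $\Pi$ consisting of $q$ lines of direction $\xi$, and each of these lines contains the same number $j\ge2$ of points of $\Ps$. All other lines of $\Pi$ are non-vanishing. If $j=q$, then $\Ps=\Pi$.

Assume that $j<q$ and let $x\in\Pi\setminus\Ps$. The $q$ non-vanishing lines of $\Pi$ through $x$ carry $j(q-1)$ points of $\Ps$. By Lemma~\ref{lemma:secants} at most one of them is a secant, so they carry at most $2(q-1)$ points. Hence $j=2$, and $x$ lies on a line of $\Pi$ whose other $q-1$ points are in $\Ps$. Three different choices of $x$ give three such lines. They contain at least $3q-6>2q$ points of $\Ps\cap\Pi$, a contradiction.

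\item Let $\Ps\subseteq\El_m$ with $m\ge3$. By Lemma~\ref{lemma:equality} we may assume that $0,v\in\Ps$ with $Q(v)\ne0$. Let $x,y\in\Ps$. The orthogonal complement of $\{v,x,y\}$ has dimension at least $3$, so it contains a vanishing direction $\xi$. For $T=\xi^\perp$ the set $\pi_T(\Ps\cap T)$ is a subspace, by Lemma~\ref{lemma:equality} and induction. Hence $Q$ has rank $1$ on the span of $v,x,y$, and
\[
Q(v)\langle x,y\rangle=\langle x,v\rangle\langle y,v\rangle.
\]
By bilinearity this identity extends to the span $U$ of $\Ps$. So $Q$ is zero on $U\cap v^\perp$, and this subspace has dimension at most $m-1$. Thus $\dim U\le m$ and $\Ps=U$.

\item Let $\Ps\subseteq\Pa_m^+$, so $\abs{\Ps}=q^{m+1}$ by Theorem~\ref{thm:ISX}. If $\F_qv$ is a square direction, then $v^\perp\cong\Hy_m$ contains a vector $y$ with $Q(y)=\delta$, and $y^\perp\cong\El_m$ contains $v$. By Lemma~\ref{lemma:trivial}(b) and the previous cases, $\Ps$ meets every coset of $y^\perp$ in an $m$-dimensional affine subspace. Hence every non-vanishing secant is contained in $\Ps$. Such a secant exists, because $Q$ is not zero on any $m$-dimensional subspace of $\El_m$.

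Let $L\subseteq\Ps$ be a non-vanishing line and $x\in\Ps\setminus L$. We claim that the plane $\Pi$ through $L$ and $x$ lies in $\Ps$. It has at most two vanishing directions, so at least $q-2$ of the lines joining $x$ to $L$ lie in $\Ps$. Every point of $\Pi\setminus\{x\}$ is on a non-vanishing line of $\Pi$ which misses $x$. That line meets at least $q-3$ of the joining lines, so it is a secant and lies in $\Ps$. This proves the claim.

It follows that $\Ps$ contains the parallel to $L$ through each of its points. Applying the claim to these parallels, we see that $\Ps$ contains all of its secants. As $q>2$, it is an affine subspace.\qedhere
\end{enumerate}
\end{proof}

\section{Remarks on flocks}

No result like Theorem~\ref{thm:classification} holds for the other two types. The squared crosses of \cite{KK} are integral point sets of cardinality $q$ in $\Hy_1$ which are not lines.

In $\Pa_1^-$, the integral point sets of cardinality $q$ without vanishing secants are the sets of $q$ binary quadratic forms with irreducible differences. These describe the flocks of the quadratic cone in $\operatorname{PG}(3,q)$, see \cite{Thas}, of which many inequivalent families are known. The construction in Lemma~\ref{lemma:trivial}(a) turns each flock into an integral point set of cardinality $q^m$ in $\Pa_m^-$, and for $q\ge9$ this is the maximum. In this language, Theorem~\ref{thm:dim3} says that for $q\ge9$ a set of plane sections of the cone cannot have more members than a flock, even if the conics are allowed to touch.

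\section{Conclusion}

The maximum cardinality of an integral point set is now determined for all non-degenerate quadratic forms in all dimensions over $\F_q$ with $q\ge9$ odd, and in all odd dimensions over the three smaller fields of odd order. For the types $\El_m$ and $\Pa_m^+$ and $q\ge9$, the extremal sets are affine subspaces.

The values which we have not determined are $I(\El_m)$ for $m\ge2$ and $q\in\{3,5,7\}$. Theorem~\ref{thm:even} improves their upper bound, and Remark~\ref{remark:eleven} shows that the lower bound is not sharp for $q=3$. We also do not know whether every integral point set of maximum cardinality in $\Pa_m^-$ arises from one in $\Pa_1^-$ by the construction in Lemma~\ref{lemma:trivial}(a).

\end{document}
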